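\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\sgn}{sgn}
\def\le{\leqslant}
\def\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hecke translates of the winding element]
{Linear independence of Hecke translates of the winding element
beyond the square root of the level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Merel, Parent and VanderKam showed that the Hecke operators $T_1,\dots,T_D$ act
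linearly independently on the winding element of $X_0(N)$ when $D$ is small in
terms of $N$. The longest of their ranges is VanderKam's
$D\le N^{1/2-\varepsilon}$, in characteristic zero. We prove independence for
$D\le N^{2/3-\varepsilon}$ at every large level $N$. We also pass the square
root modulo each fixed prime $\ell$: at prime level, the independence condition
in Kamienny's criterion holds for $D\le N^{4/7-\varepsilon}$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the length of the shortest linear relation among
the Hecke translates of the winding element of $X_0(N)$, as $N\to\infty$.

We first fix the setting. Let $N\ge 2$, let $\Gamma:=\Gamma_0(N)$ act on the
upper half-plane $\HH$, and let $X:=X_0(N)(\C)$. The group
\[
\M:=H_1(X,\mathrm{cusps};\Z)
\]
is free abelian of finite rank and contains $H_1(X;\Z)$. For
$\alpha,\beta\in\mathbb{P}^1(\Q)$, the modular symbol $\{\alpha,\beta\}\in\M$ is
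the class of the geodesic from $\alpha$ to $\beta$. Put
\[
\omega:=\{0,\infty\},\qquad Z_d:=\sum_{0\le b<d}\{b/d,\infty\}\quad(d\ge1).
\]
The Hecke operators $T_n$ $(n\ge1)$ act on $\M$ and on $H_1(X;\Z)$. We have
\begin{equation}\label{Tomega}
T_n\omega=\sum_{\substack{ad=n\\ (a,N)=1}}Z_d
\end{equation}
and, for every prime $\ell\nmid N$,
\begin{equation}\label{Hecke}
T_\ell T_n=T_{\ell n}+\ell\,T_{n/\ell},
\end{equation}
the last term being absent if $\ell\nmid n$. Let $\T$ be the ring generated by
the $T_n$ on $H_1(X;\Z)$.

Integration identifies $H_1(X;\R)$ with the dual of the space of holomorphic
differentials on $X$. The \emph{winding element} $e$ is the class corresponding
to integration along $\omega$. By the Manin--Drinfeld theorem it lies in
$H_1(X;\Q)$. The \emph{winding quotient} of the Jacobian is
$J_e:=J_0(N)/\mathrm{Ann}_{\T}(e)J_0(N)$.

For which $D$ are $T_1e,\dots,T_De$ linearly independent? The question arose in
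the study of torsion points of elliptic curves over number fields, through the
criterion of Kamienny \cite{Ka}. Parent \cite[\S1]{Pa} gives this criterion in
the following form. Let $N$ be a prime power and $\ell\nmid 2N$ a prime. Then the
natural map from the symmetric power $X_0(N)^{(D)}$ to $J_e$ is a formal
immersion at $(\infty,\dots,\infty)$ in characteristic $\ell$ if and only if
\begin{equation}\label{Kam}
T_1e,\dots,T_De\ \text{ are linearly independent in }\ \T e/\ell\,\T e.
\end{equation}

In his proof of uniform boundedness, Merel \cite{Me} established independence
over $\Q$ for prime $N$ with
\[
\max(D^8,400D^4)<N/(\log N)^4.
\]
Parent \cite{Pa} then treated prime power levels, in every characteristic, in a
range
\[
D\ll N^{1/6}.
\]
By analytic methods, VanderKam \cite{Va} proved independence over $\Q$ for large
primes $N$ and
\[
D\le N^{1/2-\varepsilon}.
\]
The exponent $1/2$ appears again in the function field analogue of Armana
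\cite{Ar} and in the extension to higher weight of Banerjee and Majumder
\cite{BM}. We know of no larger exponent in the literature for $X_0(N)$, in any
characteristic. We shall prove the two following results.

\begin{thm}\label{thmQ}
Let $\varepsilon>0$. There is a constant $N_0(\varepsilon)$ such that, for every
integer $N\ge N_0(\varepsilon)$, the classes
\[
T_ne\qquad(1\le n\le N^{2/3-\varepsilon})
\]
are linearly independent in $H_1(X_0(N);\Q)$.
\end{thm}

\begin{thm}\label{thml}
Let $\ell$ be a prime and $\varepsilon>0$. There is a constant
$N_1(\ell,\varepsilon)$ such that the following hold for every integer
$N\ge N_1(\ell,\varepsilon)$ not divisible by $\ell$.
\begin{itemize}
\item[(i)] The classes $T_ne$ with $n\le N^{4/7-\varepsilon}$ and $(n,N)=1$ are
linearly independent in $\T e/\ell\,\T e$.
\item[(ii)] The classes $T_n\omega$ with $n\le N^{2/3}$ span a subspace of
$\M/\ell\M$ of dimension at least $N^{2/3-\varepsilon}$.
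\end{itemize}
\end{thm}

At prime level these statements have the following consequences.

\begin{corollary}\label{corprime}
Let $\ell$ be an odd prime, let $\varepsilon>0$, and let $N$ be a prime which is
large in terms of $\ell$ and $\varepsilon$.
\begin{itemize}
\item[(i)] If $D\le N^{2/3-\varepsilon}$, then any $D$ complex numbers are the
first $D$ Fourier coefficients of some linear combination of the newforms
$f\in S_2(\Gamma_0(N))$ whose central value $L(f,1)$ is non-zero.
\item[(ii)] If $D\le N^{4/7-\varepsilon}$, then $X_0(N)^{(D)}\to J_e$ is a formal
immersion at $(\infty,\dots,\infty)$ in characteristic $\ell$.
\end{itemize}
\end{corollary}

The rank of $\M$ is $N^{1+o(1)}$, so no exponent larger than $1$ is possible. We
do not decide whether exponents between $2/3$ and $1$ are admissible. The
constant $N_1$ is effective. The constant $N_0$ is not, because we use the
Siegel--Walfisz theorem.

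The proofs have two stages. In the first, we attach to each reduced fraction
$a/u$ with $u\ge2$ and $(u,N)=1$ a linear form $\Phi_{a,u}$ on $\M$, and we prove
an exact formula
\begin{equation}\label{shape}
\Phi_{a,u}(Z_d)=\psi\Big(\frac{da}{u}\Big)+\psi\Big(\frac{d^\flat a^*}{u}\Big)
+\kappa_{a,u}(d)\qquad(du<2N).
\end{equation}
Here $\psi$ is the sawtooth function, $d^\flat$ is the part of $d$ prime to $N$,
$Naa^*\equiv-1\pmod u$, and $\kappa_{a,u}(d)$ is a divisor sum which vanishes
for $du\le N$ (see Theorem~\ref{thmformula}). The use of intersection numbers in
this problem, and their computation near the cusps, go back to Merel \cite{Me}.
Formula \eqref{shape} can also be seen as a topological counterpart of the
Fourier expansion of a product of two Eisenstein series of weight one. Borisov
and Gunnells \cite{BG} related such products to the winding element.

In the second stage we separate the two sawtooth terms. Modulo $\ell$, the
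operator $T_\ell$ essentially replaces $a$ by $\ell a$ in the first and by
$\ell^{-1}a$ in the second. We use this in two ways.
\begin{itemize}
\item Given a relation over $\Q$ of length $D$, we take primes $u$ of size
$N^{1/3}$, so that $\kappa_{a,u}$ vanishes. We choose a small prime $\ell$ such
that $-1$ is a power of $\ell$ modulo $u-1$ for many of these $u$. The
non-vanishing of $L(0,\chi)$ for odd $\chi$ then yields a non-zero polynomial
over $\F_\ell$ of degree at most $2\ell^2D$ with $N^{2/3-o(1)}$ distinct roots.
\item Given a relation modulo $\ell$, we eliminate both sawtooth terms. We then
choose $a/u$ so that $\kappa_{a,u}$ detects the last coefficient of the relation
and no other. As in \cite{Me} and \cite{Pa}, this choice rests on bounds for
Kloosterman sums.
\end{itemize}
These two arguments occupy Sections~\ref{secQ} and~\ref{secl}.

\smallskip

\noindent{\bf Notation.}
We put $\psi(x):=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\psi(x):=0$
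for $x\in\Z$. The largest divisor of $d$ prime to $N$ is $d^\flat$. Euler's
function is $\varphi$, and $\pi(x)$ is the number of primes up to $x$. We may and
do assume that $0<\varepsilon<1/7$.

\section{An intersection formula at level $N$}

In this section we construct the linear forms $\Phi_{a,u}$ and prove
\eqref{shape}. The level $N\ge2$ is arbitrary.

\subsection{Statement of the result}

Let $u\ge1$ and $a$ be integers with $(u,aN)=1$. We put $\kappa_{a,u}(d):=0$ if
$du\le N$, and
\begin{equation}\label{defkappa}
\kappa_{a,u}(d):=\sum_{\substack{c\mid du-N,\ (c,N)=1\\ c\equiv Na\ (\mathrm{mod}\ u)}}
\sgn(c)\qquad(N<du<2N),
\end{equation}
where $c$ runs over divisors of both signs.

\begin{thm}\label{thmformula}
Let $u\ge2$ be prime to $N$, let $a\in(\Z/u\Z)^\times$, and define $a^*$ by
$Naa^*\equiv-1\pmod u$. There is a homomorphism
$\Phi_{a,u}:\M\to u^{-1}\Z$ such that
\[
\Phi_{a,u}(Z_d)=\psi\Big(\frac{da}{u}\Big)+\psi\Big(\frac{d^\flat a^*}{u}\Big)
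+\kappa_{a,u}(d)
\]
for every $d\ge1$ with $du<2N$.
\end{thm}

For an odd Dirichlet character $\chi$ modulo a prime $u$, put
\[
\beta_\chi:=\sum_{a\ (\mathrm{mod}\ u)}\chi(a)\psi(a/u).
\]
This is the generalized Bernoulli number $B_{1,\chi}=-L(0,\chi)$. It is non-zero,
by the functional equation and Dirichlet's theorem that
$L(1,\overline\chi)\ne0$ (see \cite[Chapter 4]{Wa}).

\begin{corollary}\label{corchar}
Let $u\nmid N$ be a prime and $\chi$ an odd character modulo $u$. If the integers
$A_d$ satisfy $\sum_{d\le N/u}A_dZ_d=0$, then
\[
\sum_dA_d\,\chi(d)=w_\chi\sum_dA_d\,\overline\chi(d^\flat),
\qquad\text{where}\quad
w_\chi:=-\chi(-N)\,\beta_\chi/\overline{\beta_\chi}.
\]
\end{corollary}

\begin{proof}
Apply $\Phi_{a,u}$ to the relation, multiply by $\overline\chi(a)$ and sum over
$a\in(\Z/u\Z)^\times$. The terms $\kappa_{a,u}(d)$ vanish. Since
$\overline\chi(a)=\chi(-N)\chi(a^*)$, we have
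\[
\sum_a\overline\chi(a)\psi\Big(\frac{da}u\Big)=\chi(d)\overline{\beta_\chi},
\qquad
\sum_a\overline\chi(a)\psi\Big(\frac{d^\flat a^*}u\Big)
=\chi(-N)\overline\chi(d^\flat)\beta_\chi .
\]
Both identities also hold when $u\mid d$, as all terms are then zero. The result
follows.
\end{proof}

\begin{remark}
For $N=11$, the operator $(T_2+2)(T_2-3)=T_4-T_2-4T_1$ kills $\M$, so that
$Z_4=4Z_1$. With $u=3$ and $a=a^*=1$, Theorem~\ref{thmformula} gives
$\Phi_{1,3}(Z_1)=-\frac13$ and $\Phi_{1,3}(Z_4)=-\frac13-1$, in agreement with
this relation.
\end{remark}

\subsection{Auxiliary lemmas}

For $r\in\Q$, let $g_r$ be the vertical geodesic from $r$ to $\infty$, oriented
upwards. A path which crosses $g_r$ from left to right is counted with the sign
$+1$.

Let $r=b/d$ be in lowest terms, with $d\ge1$. The cusp $r$ is $\Gamma$-equivalent
to $\infty$ if and only if $N\mid d$, and to $0$ if and only if $(d,N)=1$. In the
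latter case we put $r^*:=b^*/d$, where $Nbb^*\equiv-1\pmod d$ and $0\le b^*<d$.
In particular $0^*=0$.

The matrix $W:=\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$
induces a holomorphic involution of $X$ which exchanges the cusps $0$ and
$\infty$. Near $\infty$ we use the coordinate $z\bmod1$. Near $0$ we use its
transport by $W$, which we call $z'\bmod1$. For large $Y$, let $S_\infty$ and
$S_0$ be the circles $\operatorname{Im}z=Y$ and $\operatorname{Im}z'=Y$ on $X$.
A point of either circle is specified by its abscissa in $\R/\Z$.

If $(d,N)=1$ and $h:=(1+Nbb^*)/d$, then
\[
W_r:=\begin{pmatrix}h&b^*\\Nb&d\end{pmatrix}W
=\begin{pmatrix}Nb^*&-h\\Nd&-Nb\end{pmatrix}
\]
belongs to $\Gamma W$, and
\begin{equation}\label{Wr}
W_r(r+\xi)=r^*-\frac1{Nd^2\xi}\qquad(\xi\in\HH).
\end{equation}
Thus $z'=W_rz$ on a small horodisc at $r$.

\begin{lemma}\label{lemends}
Let $r=b/d$ be in lowest terms with $d<N$, and let $Y$ be large in terms of $N$.
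The image of $g_r$ in $X$ meets $S_\infty$ exactly once, at the abscissa $r$,
going upwards. If $(d,N)=1$, it meets $S_0$ exactly once, at the abscissa $r^*$,
going downwards in the coordinate $z'$. If $(d,N)>1$, it does not meet $S_0$.
\end{lemma}

\begin{proof}
The geodesic $g_r$ consists of a compact segment and two ends. For large $Y$ the
image of the segment avoids both circles. The upper end is a vertical ray of
abscissa $r$ in the coordinate $z$. The lower end lies in a small neighbourhood
of the cusp $r$. This cusp is not $\infty$, because $d<N$. If it is the cusp $0$,
then \eqref{Wr} gives $W_r(r+iy)=r^*+i/(Nd^2y)$, and the assertion follows. Only
finitely many $r$ modulo $1$ are involved, so one $Y$ serves for all.
\end{proof}

We next count the crossings away from the cusps.

\begin{lemma}\label{lemcross}
Let $u\ge1$, $(u,aN)=1$ and $du<2N$. Let $g$ be the geodesic from $\infty$ down
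to $a/u$. There are finitely many pairs $(\gamma,b)$, with
$\gamma\in\Gamma/\{\pm1\}$ and $0\le b<d$, such that $\gamma g$ crosses $g_{b/d}$
transversally. There are none if $du\le N$, and in all cases the sum of their
signs is $-\kappa_{a,u}(d)$.
\end{lemma}

\begin{proof}
After translating by integers, we may instead let $b$ run over $\Z$ and take one
matrix $\gamma=\left(\begin{smallmatrix}a_0&b_0\\C&E\end{smallmatrix}\right)$ for
each bottom row $\pm(C,E)$. If $C=0$, then $\gamma g$ is vertical and there is no
transversal crossing. So let $C>0$, $N\mid C$ and $(C,E)=1$. Put
\[
c:=Ca+Eu,\qquad k:=a_0d-bC.
\]
Since $c\equiv Eu\pmod N$, the integer $c$ is prime to $N$. In particular
$c\ne0$. We have
\[
\gamma\infty=\frac{a_0}C,\qquad
\gamma\Big(\frac au\Big)=\frac{a_0}C-\frac u{Cc},\qquad
\frac bd=\frac{a_0}C-\frac k{Cd}.
\]
A transversal crossing occurs exactly when $b/d$ lies strictly between the
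endpoints of $\gamma g$, that is, when
\[
0<kc<du.
\]
The geodesic $\gamma g$ runs from right to left when $c>0$, so the sign of the
crossing is $-\sgn(c)$.

As $b$ runs over $\Z$, the integer $k$ runs over the class of $a_0d$ modulo $C$.
Hence $kc\equiv a_0Edu\equiv du\pmod C$. At a crossing, $du-kc$ is therefore a
positive multiple of $C$ which is less than $du$. This forces $du>N$. Since
$du<2N$, it also forces
\[
C=N,\qquad kc=du-N.
\]
So $c$ occurs in the sum \eqref{defkappa}.

Conversely, let $c$ occur in that sum. Then $E:=(c-Na)/u$ is an integer prime to
$N$, so $(N,E)$ is the bottom row of one of our matrices $\gamma$. The integer
$k:=(du-N)/c$ satisfies $kEu\equiv du\pmod N$, whence $k\equiv a_0d\pmod N$. Thus
$c$ comes from exactly one crossing.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmformula}}

Take $0<a<u$ and $0<a^*<u$, and put $x:=a/u$, so that $x^*=a^*/u$. Only finitely
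many $d$ satisfy $du<2N$, and all are less than $N$. We choose $Y$ large enough,
and then $\delta>0$ small enough, for all these $d$ at once.

For $r\in\{0,x\}$, let $P_r$ be the path which descends the line
$\operatorname{Re}z=r+\delta$ from height $Y$ until it first meets the lift of
$S_0$ tangent to $\R$ at $r$. By \eqref{Wr}, it ends at the abscissa
$r^*-\delta_r$ of $S_0$, where $\delta_r$ is positive and tends to $0$ with
$\delta$. Let $\lambda$ be the loop in $X\smallsetminus\{\text{cusps}\}$ made of
the following four pieces:
\begin{itemize}
\item the arc of $S_\infty$ from $\delta$ to $x+\delta$, moving to the right;
\item the path $P_x$;
\item the arc of $S_0$ from $x^*-\delta_x$ to $-\delta_0$, moving to the left;
\item the path $P_0$, reversed.
\end{itemize}
For small $\delta$ it avoids the elliptic points. Intersection with $\lambda$ is
a homomorphism $\M\to\Z$. We compute $\lambda\cdot Z_d$ piece by piece.

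By Lemma~\ref{lemends}, the first piece has one positive crossing for each $b$
with $0<b/d\le x$. It contributes $\lfloor dx\rfloor$.

The fractions $b/d\in[0,1)$ equivalent to the cusp $0$ are the multiples of
$1/d^\flat$, and $r\mapsto r^*$ permutes them. Along the third piece $\lambda$
moves to the left and the geodesics point downwards, so the signs are again
positive. There is one crossing for each integer $j$ with
$0\le j/d^\flat<x^*$. The contribution is $\lceil d^\flat x^*\rceil$.

The $\Gamma$-translates of the geodesics $g_{b/d}$ form a locally finite family
in $\HH$. Any of them which meets the line $\operatorname{Re}z=x$ either
coincides with it or crosses it transversally. For large $Y$, the finitely many
transversal crossings lie strictly between the two horocycles. For small
$\delta$, the path $P_x$ meets exactly the translates which cross transversally,
once each and with the same signs. By Lemma~\ref{lemcross}, it contributes
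$-\kappa_{a,u}(d)$. The same argument for the fraction $0/1$ shows that $P_0$
contributes nothing, since $d<N$. Altogether,
\[
\lambda\cdot Z_d=\lfloor dx\rfloor+\lceil d^\flat x^*\rceil-\kappa_{a,u}(d).
\]

For $y\in\M$, let $\partial_\infty y$ and $\partial_0y$ be the multiplicities of
the cusps $\infty$ and $0$ in the boundary of $y$. Define
\[
\Phi_{a,u}(y):=x\,\partial_\infty y-x^*\,\partial_0y-\lambda\cdot y\ \in u^{-1}\Z.
\]
Since $\partial_\infty Z_d=d$ and $\partial_0Z_d=-d^\flat$, we obtain
\[
\Phi_{a,u}(Z_d)=\big(dx-\lfloor dx\rfloor\big)
+\big(d^\flat x^*-\lceil d^\flat x^*\rceil\big)+\kappa_{a,u}(d).
\]
As $(u,N)=1$, we have $u\mid d$ if and only if $u\mid d^\flat$. In that case both
brackets vanish. Otherwise they equal $\psi(dx)+\frac12$ and
$\psi(d^\flat x^*)-\frac12$. This proves the theorem.
\qed

\section{Auxiliary lemmas}

\subsection{The operator $T_\ell$ modulo $\ell$}

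Let $\mathscr D$ be the ring of finite formal sums $A=\sum_{d\ge1}A_d[d]$ with
$A_d\in\Z$ and $[d][d']=[dd']$. We write $\deg A$ for the largest $d$ with
$A_d\ne0$, with $\deg 0:=0$, and we put
\[
Z(A):=\sum_dA_dZ_d\in\M.
\]

\begin{lemma}\label{lemshift}
Let $\ell\nmid N$ be a prime, and let $V$ be one of the subgroups $0$ and
$\ell\M$ of $\M$. Suppose that $\sum_{n\le D}c_nT_n\omega\in V$, where the
integers $c_n$ are not all divisible by $\ell$. Let $m$ be the largest index with
$\ell\nmid c_m$. Then there are elements $A$ and $A^{(j)}$ $(j\ge1)$ of
$\mathscr D$ such that $\deg A=m$, $A_m=c_m$ and
\[
Z(A^{(j)})\in V,\qquad \deg A^{(j)}\le\ell^jD,\qquad
A^{(j)}\equiv[\ell^j]A\pmod{\ell\mathscr D}.
\]
\end{lemma}

\begin{proof}
Define
\[
\tau_n:=\sum_{\substack{ad=n\\(a,N)=1}}[d],\qquad
\tau'_n:=\sum_{\substack{ad=n\\(a,\ell N)=1}}[d].
\]
By \eqref{Tomega}, $Z(\tau_n)=T_n\omega$. For $j\ge1$, the terms of
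$\tau_{\ell^jn}$ with $\ell\mid a$ add up to $\tau_{\ell^{j-1}n}$, so
\begin{equation}\label{taudiff}
\tau_{\ell^jn}-\tau_{\ell^{j-1}n}=[\ell^j]\tau'_n.
\end{equation}
Put $t:=\sum_{n\le D}c_nT_n$. For $j\ge0$, repeated use of \eqref{Hecke} gives an
expansion $T_\ell^jt=\sum_{n\le\ell^jD}c_n^{(j)}T_n$ with integer coefficients.
Modulo $\ell$, the coefficient $c_n^{(j)}$ is congruent to $c_{n/\ell^j}$ if
$\ell^j\mid n$, and to $0$ otherwise. Set
\[
A:=\sum_{n\le m}c_n\tau'_n,\qquad
A^{(j)}:=\sum_n\big(c_n^{(j)}-c_n^{(j-1)}\big)\tau_n.
\]
Then $Z(A^{(j)})=(T_\ell^j-T_\ell^{j-1})t\omega\in V$, and the congruence follows
from \eqref{taudiff}. The remaining assertions hold because $\tau_n$ and
$\tau'_n$ are each the sum of $[n]$ and terms of lower degree.
\end{proof}

\subsection{Choice of an auxiliary prime}

We shall need many moduli $n$ for which $-1$ is a power of $\ell$ modulo $n$.
This is the self-conjugacy condition which Turyn \cite{Tu} used for difference
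sets. We find such moduli by the large sieve argument familiar from Linnik's
work on least non-residues.

\begin{lemma}\label{lemprime}
There is an absolute constant $B$ with the following property. Let $h\ge3$ be an
integer, let $N$ be large in terms of $h$, and put $H:=N^{1/3}$. Then there are a
prime $\ell\le H^{2/h}$ with $\ell\nmid N$, and a set $\mathscr U$ of at least
$H(\log H)^{-B}$ primes $u\in(H/2,H]$ with $u\nmid\ell N$, such that $-\ell$ is a
unit of odd order modulo $u-1$ for every $u\in\mathscr U$.
\end{lemma}

\begin{proof}
Put $L:=H^{2/h}$ and $\LL:=\log H$. Let $I(n)$ be the largest power of $2$
dividing $\varphi(n)$. There are $I(n)$ characters modulo $n$ whose order is a
power of $2$. A unit has odd order if and only if all these characters take the
value $1$ on it.

We first show that $I(n)$ is usually small. The Brun--Titchmarsh inequality gives
\[
\sum_{\substack{p\le H\\ p\equiv1\ (\mathrm{mod}\ 2^i)}}\frac1{p-1}
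\ll2^{-i}\log\LL
\]
uniformly in $i\ge1$. Hence $\sum_{2<p\le H}I(p)^{1/2}/(p-1)\ll\log\LL$. The
function $I$ is multiplicative, with $I(2^j)=2^{j-1}$ and $I(p^j)=I(p)$ for odd
$p$. Therefore
\[
\sum_{n\le H}I(n)^{1/2}
\le H\prod_{p\le H}\bigg(1+\sum_{j\ge1}\frac{I(p^j)^{1/2}}{p^j}\bigg)
\ll H\LL^{C_0}
\]
with an absolute constant $C_0$. Put $B_0:=2C_0+4$. Then $I(n)\le\LL^{B_0}$ for
all but $O(H\LL^{-2})$ integers $n\le H$.

Call a primitive character $\chi$ with conductor in $(1,H]$ \emph{exceptional} if
\[
\Big|\sum_{p\le L}\chi(p)\Big|>\pi(L)\LL^{-B_0-1}.
\]
The $h$-th power of this sum has length $L^h=H^2$, and the squares of its
coefficients add up to at most $h!\,\pi(L)^h$. The large sieve inequality
\cite[Theorem 7.13]{IK} thus gives
\[
\sum_{q\le H}\ \sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \text{primitive}}}
\Big|\sum_{p\le L}\chi(p)\Big|^{2h}\ll_hH^2\pi(L)^h.
\]
So there are $O_h(\LL^{B_1})$ exceptional characters, where $B_1:=h(2B_0+3)$. By
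the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK}, their conductors exceed
$\LL^{B_1+2}$ when $N$ is large. Hence only $O_h(H\LL^{-2})$ integers $n\le H$
are divisible by the conductor of an exceptional character.

By the prime number theorem, there remain at least $H/(3\LL)$ primes
$u\in(H/2,H]$, not dividing $N$, such that $n=u-1$ satisfies
$I(n)\le\LL^{B_0}$ and is divisible by no exceptional conductor. For each of
them, the number of primes $\ell\le L$ with $\ell\nmid nN$ and $-\ell$ of odd
order modulo $n$ is
\[
\frac1{I(n)}\sum_\chi\chi(-1)\sum_{\substack{\ell\le L\\ \ell\nmid nN}}\chi(\ell)
\ \ge\ \frac{\pi(L)}{\LL^{B_0}}-\frac{\pi(L)}{\LL^{B_0+1}}-O(\LL)
\ \ge\ \frac{\pi(L)}{2\LL^{B_0}}.
\]
Here $\chi$ runs over the characters modulo $n$ whose order is a power of $2$.
Some prime $\ell\le L$ is therefore counted for at least $H/(6\LL^{B_0+1})$
primes $u$. These differ from $\ell$, since $L<H/2$. We may take $B:=B_0+2$.
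\end{proof}

\subsection{Small points on a modular hyperbola}

\begin{lemma}\label{lemhyp}
Let $Q$ be an integer prime to $N$, let $(v,Q)=1$, and let $1\le K\le Q\le N$.
For every $\eta>0$, the number of pairs of integers $1\le k,c\le K$ with
$(kc,N)=1$ and $kc\equiv v\pmod Q$ is
\[
\Big(\frac{\varphi(N)}N\Big)^2\frac{\varphi(Q)}{Q^2}K^2
+O_\eta\big(Q^{1/2}N^\eta\big).
\]
The main term is $\gg_\eta K^2Q^{-1}N^{-\eta}$.
\end{lemma}

\begin{proof}
We use the following standard consequence of the Weil--Estermann bound for
Kloosterman sums (see \cite[Theorem 13]{Sh}). Uniformly for $(v',Q)=1$ and
$0<K_1,K_2\le Q$, the congruence $kc\equiv v'\pmod Q$ has
\[
\frac{\varphi(Q)}{Q^2}K_1K_2+O_\eta\big(Q^{1/2+\eta/2}\big)
\]
solutions with $1\le k\le K_1$ and $1\le c\le K_2$. Detect the conditions
$(k,N)=(c,N)=1$ by M\"obius inversion over divisors $d_1,d_2$ of $N$. Then apply
this estimate with $K_i=K/d_i$ and $d_1d_2v'\equiv v\pmod Q$. There are
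$O_\eta(N^{\eta/2})$ pairs $(d_1,d_2)$, and the formula follows. The last
assertion follows from $\varphi(n)\gg_\eta n^{1-\eta/3}$.
\end{proof}

\section{Relations with rational coefficients}\label{secQ}

We now prove the analogue of Theorem~\ref{thmQ} in relative homology.

\begin{proposition}\label{propQ}
If $N$ is large in terms of $\varepsilon$, then the classes $T_n\omega$ with
$n\le N^{2/3-\varepsilon}$ are linearly independent in $\M\otimes\Q$.
\end{proposition}

\begin{proof}
Put $D:=N^{2/3-\varepsilon}$ and $H:=N^{1/3}$. Fix an integer
$h\ge3/\varepsilon$, and take $\ell$ and $\mathscr U$ from
Lemma~\ref{lemprime}. Then $\ell^2\le N^{4/(3h)}\le N^{\varepsilon/2}$, so
\begin{equation}\label{sizes}
\ell^2D\le N^{2/3-\varepsilon/2}\le N/u\qquad(u\in\mathscr U).
\end{equation}
Suppose that the classes are dependent. Since $\M$ is torsion-free, there is a
relation $\sum_{n\le D}c_nT_n\omega=0$ in which the $c_n$ are integers with
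greatest common divisor $1$. Let $m$, $A$, $A^{(1)}$ and $A^{(2)}$ be given by
Lemma~\ref{lemshift} with $V=0$, and put
\[
R:=\big([\ell^2]-[1]\big)A.
\]
Then $\deg R=\ell^2m$, and the leading coefficient $c_m$ of $R$ is prime to
$\ell$.

Fix $u\in\mathscr U$ and a prime ideal $\mathfrak l$ above $\ell$ in the field
$\Q(\mu_{u-1})$. We have $\ell\nmid u-1$, and an odd power of $\ell$ is congruent
to $-1$ modulo $u-1$. So complex conjugation is a power of the Frobenius element
at $\ell$, and it fixes $\mathfrak l$. Let $\chi$ be an odd character modulo $u$.
The non-zero numbers $\beta_\chi$ and $\overline{\beta_\chi}$ lie in
$\Q(\mu_{u-1})$ and have the same valuation at $\mathfrak l$. Hence $w_\chi$ is a
unit at $\mathfrak l$.

By \eqref{sizes}, Corollary~\ref{corchar} applies to $A^{(1)}$ and $A^{(2)}$. We
reduce the two resulting identities modulo $\mathfrak l$. Since
$A^{(j)}\equiv[\ell^j]A$ and $(\ell^jd)^\flat=\ell^jd^\flat$, we find
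\[
\chi(\ell)^{2j}\sum_dA_d\,\chi(d)\equiv
w_\chi\sum_dA_d\,\overline\chi(d^\flat)\pmod{\mathfrak l}\qquad(j=1,2).
\]
The right side does not depend on $j$. Subtracting, and dividing by the root of
unity $\chi(\ell)^2$, we obtain
\begin{equation}\label{Rchi}
\sum_dR_d\,\chi(d)=\big(\chi(\ell)^2-1\big)\sum_dA_d\,\chi(d)\equiv0
\pmod{\mathfrak l}.
\end{equation}

For $u\nmid a$, orthogonality of characters gives
\[
\sum_{\chi\ \mathrm{odd}}\overline\chi(a)\sum_dR_d\,\chi(d)
=\frac{u-1}2\bigg(\sum_{d\equiv a\ (\mathrm{mod}\ u)}R_d
-\sum_{d\equiv-a\ (\mathrm{mod}\ u)}R_d\bigg).
\]
By \eqref{Rchi} and $\ell\nmid u-1$, the integer in brackets is divisible by
$\ell$. For $u\mid a$ it is zero. It follows that every $u$-th root of unity in
$\overline{\F}_\ell$ is a root of the polynomial
\[
P(x):=x^{\ell^2m}\sum_dR_d\,(x^d-x^{-d})\in\F_\ell[x].
\]
This polynomial does not depend on $u$, and its degree is exactly $2\ell^2m$. The
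elements of $\mathscr U$ are distinct primes different from $\ell$. Counting the
primitive $u$-th roots of unity for all of them, we get
\[
\Big(\frac H2-1\Big)\frac H{(\log H)^B}\le\sum_{u\in\mathscr U}(u-1)
\le2\ell^2m\le2N^{2/3-\varepsilon/2}.
\]
Since $H^2=N^{2/3}$, this is false for large $N$.
\end{proof}

\begin{remark}
There are $O(H^2)$ forms $\Phi_{a,u}$ with $u\le H$, and we use them only for
$d\le N/H$. The exponent $2/3$ is thus the limit of this argument.
\end{remark}

\section{Relations modulo $\ell$}\label{secl}

In this section $\ell$ is a fixed prime not dividing $N$. The preceding argument
no longer applies, since $\beta_\chi$ may vanish modulo a prime above $\ell$. We
use the third term of \eqref{shape} instead.

Call an integer $m\ge1$ \emph{free} if the image of $T_m\omega$ in $\M/\ell\M$
is not in the span of the $T_n\omega$ with $n<m$. The classes $T_m\omega$ with
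$m$ free are linearly independent in $\M/\ell\M$.

\begin{proposition}\label{propl}
Let $N$ be large in terms of $\ell$ and $\varepsilon$.
\begin{itemize}
\item[(i)] Every $m\le N^{4/7-\varepsilon}$ with $(m,N)=1$ is free.
\item[(ii)] At least $N^{2/3-\varepsilon}$ integers $m\le N^{2/3}$ are free.
\end{itemize}
\end{proposition}

\subsection{Start of the proof of Proposition~\ref{propl}}

Both parts rest on the following criterion.

\begin{lemma}\label{lemfree}
Let $m$, $u$, $k$, $c$ be positive integers such that
\begin{equation}\label{dioph}
\ell^3mu=N+kc,\qquad kc<N,\qquad k+c<u,\qquad \ell\nmid u,\qquad(kc,N)=1.
\end{equation}
Then $m$ is free.
\end{lemma}

\begin{proof}
The integer $N+kc$ is prime to both $N$ and $c$, and so is its divisor $u$.
Define $a\in(\Z/u\Z)^\times$ by $Na\equiv c\pmod u$. We claim that
\begin{equation}\label{first}
\kappa_{a,u}(d)=0\quad(d<\ell^3m),\qquad\kappa_{a,u}(\ell^3m)=1.
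\end{equation}
Let $d\le\ell^3m$. A term of \eqref{defkappa} is a factorization $du-N=k_1c_1$
with $0<k_1c_1\le kc$ and $c_1\equiv c\pmod u$. As
$k_1c_1\equiv-N\equiv kc\pmod u$, we also have $k_1\equiv k\pmod u$. If $k_1$ and
$c_1$ were negative, we would have
\[
k_1c_1\ge(u-k)(u-c)=u(u-k-c)+kc>kc.
\]
So they are positive, whence $k_1\ge k$ and $c_1\ge c$. This forces
$(k_1,c_1)=(k,c)$ and $d=\ell^3m$. That term does occur, because $(c,N)=1$. This
proves \eqref{first}.

Suppose that $m$ is not free. Apply Lemma~\ref{lemshift} with $V=\ell\M$, $D=m$
and $c_m=1$. It gives $A\in\mathscr D$ with $\deg A=m$ and $A_m=1$, such that
\[
y_j:=Z\big([\ell^j]A\big)\in\ell\M\qquad(j=1,2,3).
\]
For $b\in(\Z/u\Z)^\times$ put
\[
F(b):=\sum_dA_d\,\psi\Big(\frac{db}u\Big),\qquad
G(b):=\sum_dA_d\,\psi\Big(\frac{d^\flat b^*}u\Big).
\]
We have $\ell^3mu<2N$ and $\ell^jb^*=(\ell^{-j}b)^*$. So
Theorem~\ref{thmformula} gives
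\[
\Phi_{b,u}(y_j)=F(\ell^jb)+G(\ell^{-j}b)+\sum_{d\le m}A_d\,\kappa_{b,u}(\ell^jd)
\qquad(j=1,2,3).
\]
For $j\le2$ the last sum vanishes, since $\ell^2mu<N$. For $j=3$ and $b=a$ it
equals $1$, by \eqref{first}. Thus
\begin{align*}
\Phi_{a,u}(y_3)&=F(\ell^3a)+G(\ell^{-3}a)+1,&
\Phi_{\ell a,u}(y_2)&=F(\ell^3a)+G(\ell^{-1}a),\\
\Phi_{a,u}(y_1)&=F(\ell a)+G(\ell^{-1}a),&
\Phi_{\ell^{-1}a,u}(y_2)&=F(\ell a)+G(\ell^{-3}a),
\end{align*}
and consequently
\[
\Phi_{a,u}(y_3)+\Phi_{a,u}(y_1)-\Phi_{\ell a,u}(y_2)-\Phi_{\ell^{-1}a,u}(y_2)=1.
\]
The left side lies in $\ell u^{-1}\Z$. This contradicts $\ell\nmid u$.
\end{proof}

\subsection{Proof of part (i)}

Let $m\le N^{4/7-\varepsilon}$ be prime to $N$. Let $j\ge4$ be the least integer
for which $Q:=\ell^jm$ exceeds $N^{4/7-\varepsilon}$. Then
$Q\le\ell^4N^{4/7-\varepsilon}$. Put
\[
K:=N^{3/7},\qquad v:=\ell^3m-N.
\]
Every prime factor of $Q$ divides $\ell^3m$ and does not divide $N$, so
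$(vN,Q)=1$. Moreover $K\le Q\le N$, because $\varepsilon<1/7$ and $N$ is large.
Apply Lemma~\ref{lemhyp} with $\eta=\varepsilon/2$. The main term is
$\gg_{\ell,\varepsilon}N^{2/7+\varepsilon/2}$ and the error term is
$\ll_{\ell,\varepsilon}N^{2/7}$. So there are positive integers $k,c\le K$ with
$(kc,N)=1$ and
\[
N+kc\equiv\ell^3m\pmod{\ell^4m}.
\]
Then $u:=(N+kc)/(\ell^3m)$ is an integer congruent to $1$ modulo $\ell$. We have
$kc\le N^{6/7}<N$ and
\[
u>\ell^{-3}N^{3/7+\varepsilon}>2K\ge k+c.
\]
All the conditions \eqref{dioph} hold, and $m$ is free.

\subsection{End of the proof of Proposition~\ref{propl}}

It remains to prove (ii). Put $H:=N^{1/3}$ and $\eta:=\varepsilon/4$. For each
prime $u\in(H,2H]$ with $u\nmid\ell N$, apply Lemma~\ref{lemhyp} with
\[
Q=\ell^3u,\qquad v=-N,\qquad K=H/2.
\]
It gives $\gg_{\ell,\varepsilon}HN^{-\eta}$ pairs $(k,c)$. Altogether we obtain
$\gg_{\ell,\varepsilon}H^2N^{-2\eta}$ triples $(u,k,c)$. For each of them the
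integer $m:=(N+kc)/(\ell^3u)$ satisfies \eqref{dioph}, and is therefore free.
Moreover
\[
H^2/2<\ell^3m<2H^2,
\]
so that $m\le N^{2/3}$.

For a given $m$, the inequalities $0<\ell^3mu-N\le H^2/4$ leave at most one value
of $u$. The product $kc$ is then determined, and there are
$O_\varepsilon(N^\eta)$ possible pairs $(k,c)$. We thus find
$\gg_{\ell,\varepsilon}N^{2/3-3\eta}$ distinct free integers $m\le N^{2/3}$. This
is at least $N^{2/3-\varepsilon}$ for large $N$.
\qed

\section{Proof of Theorems~\ref{thmQ} and~\ref{thml}}

Theorem~\ref{thml}(ii) follows at once from Proposition~\ref{propl}(ii).

For the other statements we pass from $\omega$ to $e$ by a device of
Oesterl\'e, used in \cite{Me} and \cite{Pa}. Let $s\ll\log N$ be the least prime
not dividing $N$, and put $\theta:=T_s-s-1$. All the cusps $b/s$ are equivalent
to $0$, so $\theta\omega$ has zero boundary and lies in $H_1(X;\Z)$. It has the
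same integrals as $\theta e$ against holomorphic differentials, whence
\[
\theta\omega=\theta e.
\]
By \eqref{Hecke}, $\theta T_n$ is the sum of $T_{sn}$ and an integral combination
of operators of smaller index.

Suppose that $\sum_{n\le m}c_nT_ne=0$ with $c_n\in\Q$, $c_m\ne0$ and
$m\le N^{2/3-\varepsilon}$. Applying $\theta$, we get a relation among the
$T_n\omega$ whose last term is $c_mT_{sm}\omega$. For large $N$ we have
$sm\le N^{2/3-\varepsilon/2}$. This contradicts Proposition~\ref{propQ}, applied
with $\varepsilon/2$, and proves Theorem~\ref{thmQ}.

Suppose now that Theorem~\ref{thml}(i) fails. Then
$\sum_{n\le m}c_nT_ne\in\ell\,\T e$ for some $m\le N^{4/7-\varepsilon}$ prime to
$N$ and some integers $c_n$ with $\ell\nmid c_m$. Applying $\theta$ gives
\[
\sum_{n\le m}c_n\theta T_n\omega\in\ell\,\T\theta\omega\subset\ell\M,
\]
so $sm$ is not free. But $sm$ is prime to $N$, and
$sm\le N^{4/7-\varepsilon/2}$ for large $N$. This contradicts
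Proposition~\ref{propl}(i), and proves Theorem~\ref{thml}.

Finally we deduce Corollary~\ref{corprime}. For prime $N$ the newforms $f$ are a
basis of $S_2(\Gamma_0(N))$, and their coefficients $a_n(f)$ are real. If (i)
failed, there would be real numbers $c_1,\dots,c_D$, not all zero, such that
\[
L(f,1)\sum_{n\le D}c_na_n(f)=0
\]
for every newform $f$. Up to sign, the left side is the integral of
$2\pi if(z)\,dz$ over $\sum_{n\le D}c_nT_ne$. This class would therefore vanish
in $H_1(X;\R)$. That contradicts Theorem~\ref{thmQ}, because rational classes
which are independent over $\Q$ remain so over $\R$. For (ii), every
$n\le N^{4/7-\varepsilon}$ is prime to $N$, so Theorem~\ref{thml}(i) gives the
condition \eqref{Kam} of Kamienny's criterion.
\qed

\end{document}
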